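\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of Geh\'er's theorem]{A short proof of Geh\'er's theorem on the Aleksandrov problem in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geh\'er proved that if the unit circle of a real normed plane contains no segment of length greater than 1, then every self-map of the plane that preserves distance 1 is an affine isometry. We give a short, self-contained proof. The Moser spindle shows that the map sends each rhombus made of two regular unit triangles to a parallelogram. Additivity then follows at once, because a bounded arithmetic progression is constant.
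\end{abstract}

\maketitle

\section{Introduction}

By a theorem of F. S. Beckman and D. A. Quarles from 1953, a self-map of a Euclidean space of finite dimension $n\geq 2$ is an isometry as soon as it sends points at distance 1 to points at distance 1 \cite{BeQu}. The map is not assumed to be continuous, injective or surjective. The question of which finite dimensional normed spaces share this property is known as the Aleksandrov conservative distance problem \cite{Al}.

W. Benz and H. Berens \cite{BeBe} treated maps into strictly convex spaces that preserve both a distance and an integer multiple of it. A. Tyszka \cite{Ty} showed that one distance suffices when the target is a strictly convex plane, and J. M. Ling \cite{Li} found a plane that has the property without being strictly convex. In 2015 Gy. P. Geh\'er \cite{Ge} established the property for all so-called URTC-norms on $\R^2$, that is, for those whose unit circle contains no segment longer than 1. Recently J. Qi, Q. Liu and Y. Li \cite{QLL} extended it to every plane whose unit ball is not a parallelogram.

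The proofs in \cite{Ty,Ge,QLL} all use the Moser spindle \cite{MM} to show that the two far vertices of adjacent regular unit triangles have different images. From there, Tyszka and Geh\'er construct further configurations to show in turn that integer, rational and finally all distances are preserved. Qi, Liu and Li study the map on triangular lattices, use a large-scale Lipschitz estimate to build a linear map at bounded distance from it, and show that the two maps agree by means of Brouwer's fixed point theorem. Their argument can be shortened for URTC-norms, but it still passes through the estimate and the auxiliary linear map.

The purpose of this note is to prove Geh\'er's theorem with none of these later stages. We keep the spindle, and then obtain additivity directly by writing one second difference in two ways, see \eqref{mixed_eq} below. This is the only step for which we claim novelty. A related comparison of increments along parallel lines appears in \cite[Lemma 3.3]{QLL}, for bijections that preserve distance 1 in both directions. Our three lemmas are known. We prove each of them in a few lines, so that no result from the literature is needed. In particular, a compactness argument, as in \cite{QLL}, replaces the monotonicity lemma for chords used in \cite{Ge}.

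\section{Definitions and statement of the main result}

Fix a norm $\|\cdot\|$ on $\R^2$, with closed unit ball $B$ and unit circle $S$. All lengths and distances refer to this norm. The following notion is from \cite{Ge}; the letters stand for unique regular triangle constructibility.

\begin{defi}
The norm is a URTC-norm if, whenever $\|a-b\|=1$, exactly two points are at distance 1 from both $a$ and $b$.
\end{defi}

Two observations hold for every norm. First,
\begin{equation}\label{sum_eq}
\text{every $x$ with $\|x\|\leq 2$ is a sum of two unit vectors.}
\end{equation}
Indeed, write $x=re$ with $e\in S$ and $0\leq r\leq 2$. On the connected set $S$ the function $z\mapsto\|x-z\|$ takes the values $|r-1|\leq 1$ and $r+1\geq 1$ at $\pm e$, so it also takes the value 1. Since $x=n\cdot(x/n)$, it follows that every vector is a finite sum of unit vectors.

Second, call $(u,v)$ a \emph{regular pair} if $u,v,u-v\in S$. By \eqref{sum_eq}, every $u\in S$ is the first member of such a pair. If $(u,v)$ is regular, then $v\neq\pm u$, so $\det(u,v)\neq 0$. Moreover, $(u,u-v)$ is regular too, and its determinant has the opposite sign. Hence the norm is URTC if and only if for each $u\in S$ exactly one regular pair $(u,v)$ has $\det(u,v)>0$.

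\begin{theorem}[Geh\'er {\cite[Theorem 1]{Ge}}]\label{main_thm}
Suppose that $\|\cdot\|$ is a URTC-norm on $\R^2$ and that the map $\phi\colon\R^2\to\R^2$ satisfies $\|\phi(x)-\phi(y)\|=1$ whenever $\|x-y\|=1$. Then $\phi$ is an affine isometry.
\end{theorem}

\section{Proof of the main result}

The first lemma is \cite[Lemma 1]{Ge}, proved here with parallel chords as in \cite[Lemma 2.2]{QLL}. It is not used in the proof of Theorem \ref{main_thm}. Its only role is to translate the hypothesis into the form given in the abstract, which covers all strictly convex norms.

\begin{lem}\label{segment_lem}
A norm on $\R^2$ is URTC if and only if $S$ contains no segment of length greater than 1.
\end{lem}

\begin{proof}
If $[c,d]\subseteq S$ and $\|d-c\|>1$, put $u=(d-c)/\|d-c\|$. Then $(u,v)$ is regular for all $v\in[c+u,d]$, so the norm is not URTC.

Conversely, if the norm is not URTC, there are regular pairs $(u,v)\neq(u,w)$ with $0<\det(u,v)\leq\det(u,w)$. Put $t=\det(u,v)/\det(u,w)$. The chord $C=B\cap(v+\R u)$ is longer than 1. For $t=1$ this holds because $C$ contains the distinct unit segments $[v-u,v]$ and $[w-u,w]$. For $t<1$ it holds because $C$ contains $tw+(1-t)u$ and $t(w-u)-(1-t)u$, whose distance is $2-t$. So one of the unit vectors $v$, $v-u$ is not an endpoint of $C$. The norm is convex on $C$ and attains its maximum 1 at that point, hence $C\subseteq S$.
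\end{proof}

The next two lemmas contain all the geometry that we need. They go back to \cite{Ty} for strictly convex norms; see also \cite[Lemma 4]{Ge} and \cite[Lemmas 2.2 and 2.4]{QLL}.

\begin{lem}\label{basic_lem}
Let the norm be URTC, and let $a,b,c$ be pairwise at distance 1.
\begin{itemize}
\item[(i)] The only points at distance 1 from both $b$ and $c$ are $a$ and $b+c-a$.
\item[(ii)] No point is at distance 1 from all of $a,b,c$.
\end{itemize}
\end{lem}

\begin{proof}
(i): Both points have the required distances, and they differ because $a$ is not the midpoint of $[b,c]$. By the URTC property there is no third one.

(ii): By (i), such a point would equal both $b+c-a$ and $a+c-b$, forcing $a=b$.
\end{proof}

\begin{lem}[Moser spindle]\label{spindle_lem}
Let the norm be URTC. For every regular pair $(u,v)$ there is a regular pair $(p,q)$ with $\|(p+q)-(u+v)\|=1$.
\end{lem}

\begin{proof}
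For $z\in S$ let $f(z)$ be the unique vector for which $(z,f(z))$ is regular and has positive determinant. The graph of $f$ is the closed set
\[
\{(z,w)\in S\times S\colon \|z-w\|=1,\ \det(z,w)\geq 0\},
\]
and $S$ is compact, so $f$ is continuous. Interchanging $u$ and $v$ if necessary, we have $f(u)=v$ and $f(-u)=-v$. The function $z\mapsto\|z+f(z)-(u+v)\|$ vanishes at $u$, and its value at $-u$ is
\[
2\|u+v\|\geq 2\big(\|2u\|-\|u-v\|\big)=2.
\]
It therefore equals 1 at some $p\in S$, and we take $q=f(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
We may assume that $\phi(0)=0$. For $u\in S$ define
\[
D_u(x)=\phi(x+u)-\phi(x)\qquad(x\in\R^2).
\]
By hypothesis, all values of $D_u$ are unit vectors.

\smallskip
\emph{Step 1: $u$ is a period of $D_u$.}
Let $(u,v)$ be a regular pair and $x\in\R^2$. Suppose that $\phi(x+u+v)=\phi(x)$, and take $(p,q)$ from Lemma \ref{spindle_lem}. The point $x+p+q$ is at distance 1 from $x+u+v$, $x+p$ and $x+q$. Its image is then at distance 1 from $\phi(x)$, $\phi(x+p)$ and $\phi(x+q)$, contrary to Lemma \ref{basic_lem}(ii). So $\phi(x+u+v)\neq\phi(x)$, and Lemma \ref{basic_lem}(i), applied to $\phi(x),\phi(x+u),\phi(x+v)$, gives
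\[
\phi(x+u+v)=\phi(x+u)+\phi(x+v)-\phi(x).
\]
This says that $v$ is a period of $D_u$. The pair $(u,u-v)$ is also regular, so $u-v$ is a period as well, and hence so is their sum $u$.

\smallskip
\emph{Step 2: $\phi$ is additive.}
Let $u,e\in S$ be arbitrary. The second difference $\delta(x)=\phi(x+u+e)-\phi(x+u)-\phi(x+e)+\phi(x)$ can be written in two ways:
\begin{equation}\label{mixed_eq}
\delta(x)=D_u(x+e)-D_u(x)=D_e(x+u)-D_e(x).
\end{equation}
By the first expression and Step 1, $\delta$ has period $u$. Summing the second expression over $x,x+u,\dots,x+(n-1)u$, we get
\[
n\|\delta(x)\|=\|D_e(x+nu)-D_e(x)\|\leq 2\qquad(n\in\N).
\]
Thus $\delta=0$, so every unit vector $u$ is a period of $D_e$. Every vector is a sum of unit vectors, so $D_e$ is constant, that is,
\[
\phi(x+e)=\phi(x)+\phi(e)\qquad(x\in\R^2,\ e\in S).
\]
Writing an arbitrary $y$ as a sum of unit vectors and applying this repeatedly, we obtain $\phi(x+y)=\phi(x)+\phi(y)$.

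\smallskip
\emph{Step 3: $\phi$ is a linear isometry.}
Being additive, $\phi$ is $\Q$-linear. By \eqref{sum_eq}, $\|x\|\leq 2$ implies $\|\phi(x)\|\leq 2$, and rescaling by positive rationals gives $\|\phi(x)\|\leq\|x\|$ for all $x$. So $\phi$ is continuous, and hence $\R$-linear. A linear map that sends $S$ into $S$ is an isometry.
\end{proof}

The proof applies without change when the domain and the target carry two different URTC-norms. Steps 2 and 3 use neither the URTC property nor the plane. They show that a map between real normed spaces, with domain of dimension at least two, is an affine isometric embedding if it preserves distance 1 and satisfies $\phi(x+u)+\phi(x-u)=2\phi(x)$ for all $x$ and all unit vectors $u$. For planes whose unit circle contains a segment longer than 1, Lemma \ref{basic_lem}(i) fails, and we refer to \cite{QLL} for that case.

\end{document}
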